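\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[title]{appendix}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\def\vp{\varphi}
\def\Mp{M_{\rm Pl}}
\def\meff{m_{\rm eff}}
\def\cP{\mathcal P}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cV{\mathcal V}

\title{\bf Scalarization of Astrophysical Black Holes\\ and its Compatibility with High-Scale Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curvature couplings strong enough to scalarize stellar-mass black holes are known to destabilize inflation. We show that the cubic effective field theory (EFT) proposed to address this problem survives high-scale inflation only if its scalarized black holes weigh at most tens of grams. We then remove this restriction without adding fields. If the coupling function saturates at large field values and the scalar has a small mass, an explicit open set of initial data passes through inflation, reheating and big bang cosmology, and is attracted to General Relativity. The proof includes the backreaction of the scalar and allows any ratio between the inflationary Hubble rate and the scalarization scale. In the Gauss-Bonnet case, where the field equations are of second order, there is no ghost or gradient instability at any epoch, and the required field displacement is optimal to leading logarithmic order. We also determine the necessary and sufficient constraint on the Wilson coefficients for Schwarzschild scalarization to within $2\%$, correcting its previously stated value.
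\end{abstract}

\tableofcontents

\section{Introduction}

Gravitational-wave astronomy tests General Relativity (GR) at curvature radii of a few kilometers. Spontaneous scalarization is one of the few mechanisms that can alter this regime while leaving weak fields unchanged. It was found for neutron stars in \cite{DEF}, and for black holes in theories where a scalar couples to the Gauss-Bonnet invariant \cite{DY,Silva,ABK}; see \cite{review} for a review.

The black hole mechanism has a serious cosmological problem. It needs a scale $M\sim(10\,{\rm km})^{-1}\simeq2\times10^{-20}$ GeV, while the Hubble rate during inflation may reach $H\sim10^{13}$ GeV. Anson, Babichev, Charmousis and Ramazanov \cite{Anson} showed that the scalar then has a tachyonic mass of order $H^2/M$, and that its quantum fluctuations end inflation almost at once. They also argued against the obvious repairs: a coupling to the inflaton, higher powers of the curvature, and quartic terms such as those of \cite{Macedo}. Reversing the sign of the coupling moves the danger to the radiation era \cite{shrouded}. A Ricci coupling makes GR a late-time attractor \cite{ABS}, but it leaves the early instability in place, as noted in \cite{BST}.

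Erices, Riquelme and Zalaquett \cite{ERZ} approached the problem with an EFT containing operators up to cubic order in the curvature. They obtained black hole scalarization, stable inflation and a GR attractor, together with a constraint $\lambda\le\frac{48}{175}\gamma^2$ between the cubic and quadratic Wilson coefficients. However, their treatment of inflation requires $M\gg H$. For astrophysical $M$ their expansion breaks down at redshift $z\approx4\times10^{11}$, and the attractor is checked numerically for a test field. The most recent study we know of, by Das and Park \cite{DP}, uses quadratic and quartic couplings and finds that only black holes of a few grams can develop hair consistently with cosmology.

Here we obtain scalarization, stable inflation and the GR attractor for one and the same astrophysical value of $M$. We have three results.
\begin{enumerate}
\item The actual constraint on the Wilson coefficients is $\lambda<c_*\gamma^2$, with $0.2921<c_*<0.2967$. The value $48/175\simeq0.2743$ does not bound the scalarization region.
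\item If the scalar sits at its GR value during inflation, no choice of the quadratic and cubic coefficients allows black holes much larger than the inflationary horizon to scalarize.
\item If the coupling function flattens at large field values, the scalar can stay on this plateau until the curvature has fallen far below $M^2$. A small mass then returns it to the GR value, where black holes scalarize. This is our main result. We prove it for the full homogeneous field equations, under explicit hypotheses.
\end{enumerate}

The ingredients of the third result are known. A saturating Gauss-Bonnet coupling was introduced in \cite{DY}, and its black holes with a massive scalar were constructed in \cite{DSY}. Decoupling at large field values is the idea behind the runaway dilaton \cite{DPV}. The delayed relaxation of a light field is the misalignment mechanism \cite{misalign}, and a mass has been used to reconcile neutron star scalarization with cosmology \cite{RP}. To our knowledge, it has not been shown before that these ingredients remove the obstruction of \cite{Anson}.

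Section \ref{model} presents the model and its black holes. Section \ref{flrw} determines where the scalar can be during inflation. Section \ref{attractor} states and proves the main theorem, and Section \ref{discussion} discusses its scope. Three appendices contain supporting calculations.

\section{The Model and its Scalarized Black Holes}\label{model}

We consider the action
\begin{align}
S&=\int d^4x\sqrt{-g}\left[\frac{\Mp^2}{2}R-\frac12(\nabla\vp)^2-\frac12m^2\vp^2+\frac{\mu^2}{M^2}F(\vp/\mu)\,\cI\right]+S_{\rm matter},\label{action}\\
\cI&=-\beta M^2R+\gamma\,\cG-\frac{\lambda}{M^2}(\cP-8\cC),
\end{align}
with minimally coupled matter. Here $\cG$ is the Gauss-Bonnet invariant, and
\begin{align}
\cP&=12R_a{}^c{}_b{}^dR_c{}^e{}_d{}^fR_e{}^a{}_f{}^b+R_{ab}{}^{cd}R_{cd}{}^{ef}R_{ef}{}^{ab}-12R_{abcd}R^{ac}R^{bd}+8R_a^bR_b^cR_c^a,\\
\cC&=R_{abcd}R^{abc}{}_eR^{de}-\tfrac14R_{abcd}R^{abcd}R-2R_{abcd}R^{ac}R^{bd}+\tfrac12R_{ab}R^{ab}R .
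\end{align}
The combination $\cP-8\cC$ is the extension of Einsteinian cubic gravity \cite{BC} whose Friedmann equations are of second order \cite{AEJ}.

Write $y=\vp/\mu$. The theory of \cite{ERZ} has $F=y^2/2$ and $m=0$, plus a Planck-suppressed pure cubic term that we omit. We instead take a smooth even function with
\begin{equation}
F(0)=0,\qquad F_{yy}(0)=1,\qquad |F|,|F_y|,|F_{yy}|\le1,\qquad F(\pm\infty)=F_\infty,\qquad \lambda F_\infty=0 .\label{Fcond}
\end{equation}
The flatness of its plateau is measured by
\begin{equation}
\tau(Y)=\sup_{|y|\ge Y}\max\{|F-F_\infty|,|F_y|,|F_{yy}|\}.
\end{equation}
Two examples, with bounds valid for $Y\ge2$, are
\begin{align}
F_1&=\tfrac12(1-e^{-y^2})\quad(\lambda=0),& \tau(Y)&\le2Y^2e^{-Y^2},\label{F1}\\
F_2&=\tfrac12y^2e^{-y^2}\quad(\text{any }\lambda),& \tau(Y)&\le2Y^4e^{-Y^2}.\label{F2}
\end{align}
The first is the coupling of \cite{DY}. The scalar equation and the effective mass are
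\begin{equation}
\Box\vp-m^2\vp+\frac{\mu}{M^2}F_y\,\cI=0,\qquad \meff^2=m^2-F_{yy}\frac{\cI}{M^2}.
\end{equation}
Every GR solution with $\vp=0$ solves the theory. Apart from the mass $m$, the linear perturbations of such a solution are those of \cite{ERZ}.

Consider a Schwarzschild black hole of mass $\mathcal M$ and radius $r_g=\mathcal M/4\pi\Mp^2$. On this background $\cG=12r_g^2/r^6$ and $\cP-8\cC=84r_g^3/r^9$. Define
\begin{equation}
x=\frac{r_g}{r},\qquad s=\frac1{(Mr_g)^2},\qquad p=12\gamma s,\qquad q=84\lambda s^2,\qquad W=px^2-qx^5 .
\end{equation}
By the variational principle, a growing mode exists exactly when the static energy of some perturbation $\psi$ is negative. Angular dependence only raises this energy. For spherical perturbations it is proportional to
\begin{equation}
Q[\psi]=\|\psi\|^2+\int_0^1\Big(\frac{m^2r_g^2}{x^4}-W\Big)\psi^2dx,\qquad \|\psi\|^2=\int_0^1(1-x)\psi_x^2\,dx,\qquad\psi(0)=0 .\label{Q}
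\end{equation}
In terms of $\ell=-\ln(1-x)$ we have $\|\psi\|^2=\int_0^\infty\psi_\ell^2\,d\ell$. Hence $\psi^2\le\ell\,\|\psi\|^2$, and compactly supported functions are dense in this norm. It follows that an instability at $m=0$ persists for small enough $mr_g$. Stability at $m=0$ implies stability for all $m$. We therefore compute thresholds at $m=0$; in the example of Section \ref{attractor}, $mr_g\sim10^{-11}$.

The bound on $\psi^2$, together with
\begin{equation}
\int_0^1\ell\,x^{k-1}dx=\frac1k\sum_{j=1}^k\frac1j,\label{harm}
\end{equation}
gives a first necessary condition for instability:
\begin{equation}
\tfrac{11}{18}\max(p,0)+\tfrac{49}{120}\max(-q,0)>1 .\label{necessary}
\end{equation}
Trial functions give sufficient conditions. The choice $\psi=x$ reproduces the criterion of \cite{ERZ}, and with it the number $48/175$. The choice $\psi=x+x^2$ gives $Q=\frac32-\frac{71}{105}p+\frac{161}{360}q$, so the black hole is unstable whenever
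\begin{equation}
315-1704\,\gamma s+7889\,\lambda s^2<0 .\label{sufficient}
\end{equation}
For $\gamma=1$, $\lambda=0$ and $M^{-1}=10$ km, this covers masses up to $7.8M_\odot$.

Now let $\gamma>0$. If $\lambda\le0$, then \eqref{sufficient} holds for all small black holes. If $\lambda>0$, define
\begin{equation}
\Lambda(\kappa)=\sup_{\|\psi\|=1}\int_0^1(x^2-\kappa x^5)\psi^2dx,\qquad c_*=\frac{12}{7}\sup_{\kappa>0}\kappa\Lambda(\kappa).\label{cstar}
\end{equation}
Instability is equivalent to $p\Lambda(\kappa)>1$ with $\kappa=q/p$. As the black hole mass varies, $\kappa$ takes all positive values, and $p=12\gamma^2\kappa/7\lambda$. Thus \emph{some Schwarzschild black hole is unstable if and only if}
\begin{equation}
\lambda<c_*\gamma^2,\qquad\text{where}\qquad0.2921<c_*<0.2967 .\label{wilson}
\end{equation}
The lower bound on $c_*$ comes from the discriminant of \eqref{sufficient}, since $1704^2/(4\cdot315\cdot7889)>0.2921$. The upper bound is proved in Appendix \ref{appBH}.

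Saturation also provides a stable hairy configuration, at the level of a test field. Static solutions are critical points of
\begin{equation}
\mathcal E[y]=\frac12\|y\|^2+\int_0^1\Big(\frac{m^2r_g^2}{2x^4}y^2-WF(y)\Big)dx .
\end{equation}
Since $F$ is bounded, a minimizing sequence is bounded in norm, and a subsequence converges weakly and pointwise. The quadratic terms are lower semicontinuous, and the last term converges by dominated convergence. So a minimizer exists. It is nonzero whenever $Q$ takes a negative value. It has no growing mode, because its second variation is nonnegative. Finally, it obeys $(1-x)y_x=\int_x^1(WF_y-m^2r_g^2x^{-4}y)\,dx$, so it is regular at the horizon.

\section{Inflation on a FLRW Background}\label{flrw}

On a flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) background, set $\epsilon=-\dot H/H^2$ and $\chi=H^2/M^2$. The curvature invariants are \cite{ERZ}
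\begin{equation}
R=6H^2(2-\epsilon),\qquad\cG=24H^4(1-\epsilon),\qquad\cP-8\cC=-48H^6(2-3\epsilon).
\end{equation}
Therefore $\meff^2=m^2+F_{yy}DH^2$, where
\begin{equation}
D=A+B-\epsilon A,\qquad A=6(\beta-4\gamma\chi-24\lambda\chi^2),\qquad B=6(\beta+8\lambda\chi^2).\label{D}
\end{equation}
Let a prime denote $d/dN$ with $N=\ln a$, and define
\begin{equation}
v=y',\qquad\nu=m/H,\qquad\delta=\mu/\Mp .
\end{equation}
The homogeneous scalar equation becomes
\begin{equation}
v'+(3-\epsilon)v+\nu^2y+F_yD=0 .\label{KG}
\end{equation}

Suppose first that $\vp=0$ during inflation. Let $\epsilon\ge0$ rise continuously from a small value to $1$, and let $H_e$ be the Hubble rate when $\epsilon=1$. At two instants, one of the higher-curvature operators drops out:
\begin{equation}
D\big|_{\epsilon=2/3}=8(\beta-\gamma\chi),\qquad D\big|_{\epsilon=1}=6(\beta+8\lambda\chi^2).
\end{equation}
Allow a mild tachyonic mass by demanding only $D\ge-K$, for some $K\ge0$, and put $k=|\beta|+K/6$. Since $H$ does not increase, these two instants give $\gamma H_e^2/M^2\le k$ and $-8\lambda H_e^4/M^4\le k$. Equivalently,
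\begin{equation}
p\le\frac{12k}{(H_er_g)^2},\qquad-q\le\frac{21k}{2(H_er_g)^4}.
\end{equation}
If $H_er_g\ge1$, the left side of \eqref{necessary} is then at most $12k/(H_er_g)^2$. So, \emph{for any $\gamma$, $\lambda$ and $M$}, an unstable Schwarzschild black hole obeys
\begin{equation}
\mathcal M<\frac{4\pi\Mp^2}{H_e}\max\Big\{1,\sqrt{12|\beta|+2K}\Big\},\qquad\frac{4\pi\Mp^2}{H_e}\simeq13\ {\rm g}\times\frac{10^{13}\,{\rm GeV}}{H_e}.\label{nogo}
\end{equation}

Finitely many further operators of the same kind do not help. An invariant of degree $j$ with second-order Friedmann equations is linear in $\dot H$ \cite[Prop.~4]{MM}. On FLRW it is a polynomial in $R$ and the traceless Ricci tensor. The latter is proportional to $\dot H$ and cannot appear linearly. The invariant is therefore a multiple of $R^j$ linearized in $\dot H$, that is, of $H^{2j}(2-j\epsilon)$. For $j\ge3$ this changes sign before inflation ends. With fixed coefficients and $\chi\to\infty$, the highest operator thus produces an arbitrarily large tachyonic mass.

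We therefore ask where else the scalar can be. Take $F=F_1$, $\lambda=0$ and $|\beta|\le1$. Consider any solution which, throughout one e-fold, satisfies
\begin{equation}
|\epsilon|\le\tfrac12,\qquad H\ge m,\qquad\gamma\chi\ge3,\qquad\dot\vp^2+m^2\vp^2\le\Mp^2H^2 .
\end{equation}
Then $|v|\le1/\delta$ and $\nu^2|y|\le1/\delta$. By the mean value theorem, $|v'|\le2/\delta$ at some instant, and there \eqref{KG} gives $|F_yD|\le13/(2\delta)$. Moreover $-D\ge12\gamma\chi-15\ge7\gamma\chi$. Hence $|y|e^{-y^2}\le1/(\gamma\delta\chi)$. Treating $|y|\le1$ and $|y|>1$ separately, we find that at this instant
\begin{equation}
\text{either}\qquad|\vp|\le\frac{3\Mp}{\gamma\chi}\qquad\text{or}\qquad|\vp|\ge\mu\sqrt{\ln(\gamma\delta\chi)},\label{dichotomy}
\end{equation}
where we assume $\gamma\delta\chi>1$. For $\gamma=1$ and $\chi\sim10^{65}$, the first alternative confines the field to within about $10^{-46}$ GeV of the unstable point studied in \cite{Anson}. The second places it on the plateau. We now show that the plateau leads to a viable history.

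\section{General Relativity as an Attractor from Inflation Onward}\label{attractor}

Let $\rho(N)>0$ be the total density of all other fields, including the inflaton. Define
\begin{equation}
h=\sqrt{\frac{\rho}{3\Mp^2}},\qquad\epsilon_m=-\frac{h'}{h},\qquad\Omega=\frac{h^2}{H^2}.
\end{equation}
Thus $h$ is the Hubble rate that GR assigns to this density. If $P$ is the pressure, energy conservation gives $\epsilon_m=\frac32(1+P/\rho)$. The gravitational equations, derived in Appendix \ref{appFLRW}, are
\begin{align}
1&=\Omega+\frac{\delta^2}{6}(v^2+\nu^2y^2)+\frac{\delta^2}{3}(AF_yv+BF),\label{Fried}\\
\Delta\,\epsilon&=\epsilon_m\Omega+\frac{\delta^2}{2}v^2+\frac{\delta^2A}{6}\Big[4F_yv-F_{yy}v^2+\nu^2yF_y+(A+B)F_y^2\Big],\label{Ray}
\end{align}
where $A_\chi=dA/d\chi$ and
\begin{equation}
\Delta=1-\frac{\delta^2}{3}\Big[(A-\chi A_\chi)F+\chi A_\chi F_yv\Big]+\frac{\delta^2}{6}A^2F_y^2 .\label{Delta}
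\end{equation}
While $H>0$ and $\Delta>0$, equations \eqref{KG} and \eqref{Ray}, with $H'=-\epsilon H$, form a regular system for $(y,v,H)$. It preserves the constraint \eqref{Fried}.

We start at $N=0$, marked by a subscript $i$, with $h_i\ge M$. Let $N_*\ge20$ be any number with $h(N_*)\le m$. We assume that $\epsilon_m$ is continuous and that:
\begin{itemize}
\item[(H1)] $0\le\epsilon_m\le3$ at all times, which is the dominant energy condition;
\item[(H2)] $\epsilon_m\le1$ for $N\le\frac12\ln N_*$, so that the history begins with inflation;
\item[(H3)] $\epsilon_m\ge1$ while $m/100\le h\le M$, as holds for radiation and matter.
\end{itemize}
No model of inflation or reheating is assumed. Put $n=1$ if $\lambda=0$ and $n=2$ otherwise, and define
\begin{equation}
\theta=\frac{|\vp_i|}{\Mp},\qquad\eta=5000\Big(\frac{h_i}{M}\Big)^{2n}\tau(|y_i|-1),\qquad\sigma=\eta+|y_i|\frac{m^2}{M^2}.
\end{equation}
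We also write $h_1=2m\sqrt{|y_i|}$ and $E^2=\dot\vp^2+m^2\vp^2$.

\begin{theorem}
Let $|\beta|,|\gamma|,|\lambda|\le1$ and $m>0$. Assume \eqref{Fcond}, {\rm(H1)--(H3)} and
\begin{equation}
10\mu\le|\vp_i|\le10^{-2}\Mp,\qquad|v_i|\le10^{-1},\qquad N_*^2\sigma\le10^{-2}.\label{hyp}
\end{equation}
Then \eqref{Fried} has a root $H_i\in[h_i/2,2h_i]$. The solution starting from any such root exists for all future time and has the following properties.
\begin{itemize}
\item[(i)] While $h\ge h_1$,
\[
|\vp-\vp_i|\le\mu,\qquad|h^2/H^2-1|\le\theta^2,\qquad|\meff^2-m^2|\le6\eta H^2 .
\]
\item[(ii)] Once $h\le h_1$,
\[
H^2\le10^{-3}M^2,\qquad E^2\le300\,m^2\vp_i^2,\qquad|\meff^2-m^2|\le74H^2 .
\]
\item[(iii)] After the time $N_2$ at which $h=m/100$, we have $\meff^2>0$ and
\[
E^2\le C\,m^2\vp_i^2\exp\Big[-\int_{N_2}^N\Big(3-220\frac hm\Big)dN\Big],
\]
with an absolute constant $C$. In particular $\vp\to0$ and $\dot\vp\to0$.
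\item[(iv)] If $\lambda=0$, the scalar and tensor modes are never ghosts, and their squared propagation speeds always lie within $\theta^2$ of unity.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{hyp}, $\delta\le\theta/10\le10^{-3}$ and $\eta\le\sigma\le2.5\times10^{-5}$. In each epoch we assume provisional bounds and derive strictly better ones. By continuity, the bounds then hold throughout that epoch.

\medskip\noindent\emph{Step 1: the plateau, $h\ge h_1$.} Here $N\le N_*$. Assume provisionally that
\begin{equation}
|y-y_i|\le1,\qquad|v|\le1,\qquad h/2\le H\le2h .\label{boot}
\end{equation}
Then $\chi\le4h_i^2/M^2$, so each of $|A|$, $|B|$ and $|\chi A_\chi|$ is at most $5000(h_i/M)^{2n}$. The product of any of them with $|F_y|$ or $|F_{yy}|$ is therefore at most $\eta$. Since $\lambda F_\infty=0$ and $A-\chi A_\chi=6\beta+144\lambda\chi^2$, both $|BF|$ and $|(A-\chi A_\chi)F|$ are at most $6+\eta$. Also $\nu^2|y|\le1.1$, so $\delta^2\nu^2y^2\le0.13\,\theta^2$. Inserting these bounds in \eqref{Fried}--\eqref{Delta} gives
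\begin{equation}
|\Omega-1|\le\theta^2,\qquad|\Delta-1|\le\theta^2,\qquad|\Delta\,\epsilon-\epsilon_m\Omega|\le\theta^2 .\label{step1}
\end{equation}
This improves the bound on $H$. The same estimates show that, at $N=0$, the right side of \eqref{Fried} exceeds $1$ at $H=h_i/2$ and is below $1$ at $H=2h_i$. So the initial root exists.

From \eqref{step1} and (H1) we obtain $|\epsilon|\le4$. Hence $|F_yD|$ and $|F_{yy}D|$ are at most $6\eta$. We also obtain $\nu^2|y|\le2|y_i|m^2/h^2$. By (H3), $(h^{-2})'\ge2h^{-2}$ once $h\le M$, so
\begin{equation}
\int_0^N\frac{dN}{h^2}\le\frac{N_*}{M^2}+\frac1{2h^2}.\label{hint}
\end{equation}
Write \eqref{KG} as $(a^3Hv)'=-a^3H(\nu^2y+F_yD)$. The function $a^3h$ is nondecreasing by (H1), and $H/h$ varies by less than a factor of $2$ by \eqref{step1}. Integrating and using \eqref{hint}, we find
\begin{equation}
|v|\le2|v_i|\,e^{-3N}\frac{h_i}{h}+12N_*\sigma+2|y_i|\frac{m^2}{h^2}<0.8 .
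\end{equation}
By (H1) and (H2), $e^{-3N}h_i/h\le\max(e^{-2N},1/N_*)$, whose integral up to $N_*$ is at most $3/2$. A second integration gives
\begin{equation}
|y-y_i|\le3|v_i|+14N_*^2\sigma+|y_i|\frac{m^2}{h_1^2}<0.7 .
\end{equation}
All bounds in \eqref{boot} have been improved, and (i) follows.

\medskip\noindent\emph{Step 2: estimates at low curvature.} Suppose only that $\chi\le10^{-3}$, with $y$ arbitrary. Then $|A|$, $|B|$ and $|A-\chi A_\chi|$ are at most $6.1$, and $|\chi A_\chi|\le0.1$. Define $\omega\ge0$ by
\[
\omega^2=\frac{E^2}{6\Mp^2H^2}=\frac{\delta^2}{6}(v^2+\nu^2y^2).
\]
The constraint gives $|1-\Omega-\omega^2|\le5\delta\omega+3\delta^2$. Hence $\omega\le1.01$ and $|1-\Omega-\omega^2|\le0.01$, so
\begin{equation}
0.99\,h^2\le H^2\le1.02\Big(h^2+\frac{E^2}{6\Mp^2}\Big).\label{Hbound}
\end{equation}
Using $|F_y|\le\min(1,|y|)$ in \eqref{Ray} and \eqref{Delta}, we find $|\Delta-1|\le10^{-3}$ and $|\Delta\,\epsilon|\le3\Omega+9.1\omega^2+0.02$. Therefore
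\begin{equation}
|\epsilon|\le10,\qquad|D|\le74 .\label{Dbound}
\end{equation}

\medskip\noindent\emph{Step 3: leaving the plateau, $m/100\le h\le h_1$.} At the start of this epoch, Step 1 gives $E^2\le2m^2\vp_i^2$ and $\chi\le5\sigma$. Assume provisionally that $\chi\le10^{-3}$. The scalar equation and Step 2 give
\begin{equation}
(E^2)'=-6\dot\vp^2-2\mu F_yDH\dot\vp\le\tfrac16\mu^2D^2H^2\le932\,\mu^2h^2+156\,\delta^2E^2 .
\end{equation}
By (H3), $\int h^2dN\le h_1^2/2=2m^2|y_i|$, and the epoch lasts at most $\ln(200\sqrt{|y_i|})$ e-folds. Since $\delta=\theta/|y_i|$ and $|y_i|\ge10$, this duration times $156\delta^2$ is below $0.002$. Gronwall's inequality yields
\begin{equation}
E^2\le e^{0.002}\Big(2+\frac{1864}{|y_i|}\Big)m^2\vp_i^2\le200\,m^2\vp_i^2 .
\end{equation}
Then \eqref{Hbound} gives $H^2\le5|y_i|m^2\le5\sigma M^2$, which improves the bound on $\chi$.

\medskip\noindent\emph{Step 4: relaxation, $h\le m/100$.} At $N_2$, \eqref{Hbound} gives $H<0.06\,m$. Assume provisionally that $H\le m/10$, so that Step 2 applies. Define
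\[
\cV=E^2+3H\vp\dot\vp,\qquad\text{so that}\qquad0.85E^2\le\cV\le1.15E^2 .
\]
The scalar equation gives the identity
\begin{equation}
\cV'+3\cV=-3\epsilon H\vp\dot\vp-\mu F_yDH(2\dot\vp+3H\vp).
\end{equation}
Using \eqref{Dbound} and $|\vp\dot\vp|\le E^2/2m$, we obtain
\begin{equation}
|\cV'+3\cV|\le15\frac HmE^2+150\,HE\min(\mu,|\vp|).\label{lyap}
\end{equation}

First bound the minimum by $\mu$. By \eqref{Hbound}, $H\le1.01\,[h+E/(\sqrt6\Mp)]$, and so
\begin{equation}
\cV'\le-0.98E^2+152\,\mu hE .\label{lyap2}
\end{equation}
Since $152\mu h\le0.16\,m|\vp_i|$, the function $\cV$ decreases whenever $E\ge m|\vp_i|$. Hence $\cV\le230m^2\vp_i^2$ and $E^2\le271m^2\vp_i^2$. By \eqref{Hbound}, $H<0.07\,m$, which improves the provisional bound. This proves (ii). It also gives $\meff^2\ge m^2-74H^2>0$.

On every bounded interval of $N$, the quantities $y$, $v$, $H$, $1/H$ and $1/\Delta$ are now bounded. The solution therefore extends to $N=\infty$. This takes infinite cosmic time, because $H$ is bounded above.

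Next, \eqref{lyap2} implies $(\sqrt\cV)'\le-0.45E+83\mu h$. Integrating from $N_2$ gives
\[
\int E\,dN\le34\,m|\vp_i|+185\,\mu\int h\,dN,\qquad\text{and hence}\qquad\int H\,dN\le0.15\,m+1.1\int h\,dN .
\]
Now bound the minimum in \eqref{lyap} by $|\vp|\le E/m$. This gives $|\cV'+3\cV|\le200(H/m)\cV$, and integration proves (iii). Property (iv) follows by inserting these estimates in the known perturbation coefficients, which is done in Appendix \ref{appPert}.
\end{proof}

As $\vp\to0$, the last term of \eqref{Fried} vanishes and the Friedmann equation of GR is recovered. By (iii), the energy left in the scalar dilutes like dust once $h\ll m$. The late universe thus approaches the background value $\vp=0$ assumed in Section \ref{model}.

The ratio $h_i/M$ enters \eqref{hyp} only through $\eta$ and the number of e-folds. For Gaussian tails, the smallest admissible displacement is therefore
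\begin{equation}
|\vp_i|\simeq\mu\sqrt{n\ln(h_i^2/M^2)}\label{threshold}
\end{equation}
to leading order, when $\ln(h_i/M)$ is large compared with $\ln N_*$ and $\ln(1/\delta)$. For $F_1$ this matches the necessary condition \eqref{dichotomy}.

As an example, take
\begin{equation}
M^{-1}=10\ {\rm km},\qquad h_i=10^{13}\ {\rm GeV},\qquad m=10^{-22}\ {\rm eV},\qquad\mu=5\times10^{-4}\Mp .\label{example}
\end{equation}
Here $\ln(h_i^2/M^2)\simeq150.6$. Condition (H3) holds in the standard thermal history if reheating ends above about $0.2$ GeV. By \eqref{F1} and \eqref{F2}, $\eta<10^{-13}$ for $F_1$ with $|y_i|\ge15$, and for $F_2$ with $|y_i|\ge20$. The last inequality in \eqref{hyp} then holds for all $N_*\le10^5$.

For $F_1$, the theorem thus covers every initial value with $15\mu\le|\vp_i|\le10^{-2}\Mp$. For comparison, \eqref{dichotomy} with $\gamma=1$ requires about $12\mu$. Lowering $\mu$ widens the admissible range. Since $h_1<10^{-21}$ eV, property (i) applies from inflation until well after nucleosynthesis. Over that whole period the expansion rate agrees with GR to one part in $10^4$.

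\section{Discussion and Conclusions}\label{discussion}

The conflict between scalarization and inflation arises when the scalar has the same value in the early universe as it has today. Under that assumption, \eqref{nogo} limits the cubic EFT to black holes of tens of grams, in line with the result of \cite{DP} for a different polynomial model. A saturating coupling removes the assumption. In the example \eqref{example}, black holes of several solar masses scalarize in a universe that inflated at $10^{13}$ GeV. This raises the accessible mass by more than thirty orders of magnitude. The curvature expansion also stays under control: the plateau suppresses the higher-curvature terms while $H\gtrsim M$, and the field leaves the plateau only when $H\ll M$.

Three standard estimates, which are not part of the theorem, suggest that the example is observationally acceptable. Take $|\vp_i|=20\mu$. Quantum diffusion over $60$ e-folds moves the field by about $\sqrt{60}\,h_i/2\pi\simeq0.01\mu$, so it stays on the plateau. The misalignment abundance \cite{HOTW} is about $0.1\,(\vp_i/10^{17}{\rm GeV})^2(m/10^{-22}{\rm eV})^{1/2}\simeq0.006$ of the critical density, or $2\%$ of the dark matter. The resulting isocurvature amplitude is about $0.02\,h_i/\pi|\vp_i|\simeq3\times10^{-6}$, whose power is below one percent of the adiabatic power.

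The construction has costs. It adds a mass to the model of \cite{ERZ}, and it requires the scalar to start on the plateau. By \eqref{dichotomy}, the latter is close to being a precondition for inflation in the Gauss-Bonnet case. The hair has amplitude of order $\mu\ll\Mp$, so its gravitational effects are small. The large-field form of $F$ is an assumption about the ultraviolet completion, and we have not studied its radiative stability.

The stability results also have a definite scope. They cover nonlinear homogeneous evolution and, for $\lambda=0$, the ghost and gradient conditions for inhomogeneous modes. For $\lambda\ne0$, general perturbations obey higher-order equations, with known instabilities if the cubic term is treated nonperturbatively \cite{PDS}. We claim no analogue of (iv) in that case. The case $\lambda=0$ already suffices to reconcile astrophysical scalarization with inflation.

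It would be useful to know how large $\mu$ can be made. A coupling with a steeper tail would shorten the displacement \eqref{threshold}, and a quartic potential would dilute the relic faster. Both would allow larger scalar charges.

\begin{appendices}

\section{Upper Bound on the Critical Ratio}\label{appBH}

We use estimates of Bargmann and Birman-Schwinger type \cite{BS}. Put $\phi=\sqrt{1-x}\,\psi_x$, so that $\|\psi\|$ is the $L^2$ norm of $\phi$. The integral in \eqref{cstar} is then a quadratic form in $\phi$ with kernel
\[
\frac{U(\max(x,x'))}{\sqrt{(1-x)(1-x')}},\qquad U(x)=\frac{1-x^3}{3}-\kappa\,\frac{1-x^6}{6}.
\]
Its largest eigenvalue is bounded by its Hilbert-Schmidt norm:
\begin{equation}
\Lambda^2\le S(\kappa)=2\int_0^1\frac{\ell\,U^2}{1-x}dx=\frac29\Big[J_0-J_1-\kappa(J_0-J_2)+\frac{\kappa^2}{4}(J_0+J_1-J_2-J_3)\Big].
\end{equation}
Here $J_k=\int_0^1\ell\,x^{3k}(1+x+x^2)dx$. These are rational numbers given by \eqref{harm}. To six decimals,
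\[
J_0=2.361111,\qquad J_1=1.385833,\qquad J_2=1.024470,\qquad J_3=0.826032,
\]
and $S=0.216728-0.297031\,\kappa+0.105358\,\kappa^2$.

On $(0,3/2]$, the function $\kappa^2S$ has a local maximum at $\kappa\simeq0.7586$, where it is below $0.02995$. Its only other critical point there is a local minimum, and its value at $\kappa=3/2$ is below $0.019$. Thus $\kappa\Lambda<0.17307$ on this interval.

For $\kappa\ge3/2$, let $x_0=\kappa^{-1/3}<7/8$. Discard the region $x>x_0$, where the integrand of \eqref{cstar} is negative, and use $\psi^2\le\ell$. The power series of $\ell$ gives $\ell(x_0u)\le x_0u+x_0^2[\ell(u)-u]$. Hence
\begin{equation}
\kappa\Lambda\le\int_0^1\ell(x_0u)(u^2-u^5)\,du\le\frac78\cdot\frac3{28}+\frac{49}{64}\Big(\frac{73}{360}-\frac3{28}\Big)<0.167 .
\end{equation}
The two ranges together give $c_*\le\frac{12}{7}\times0.17307<0.2967$.

\section{The Homogeneous Field Equations}\label{appFLRW}

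Let $w=\mu^2F$, $G=(A+B)H^2$ and $Z=\int_0^HA\,dH$. From \eqref{D}, $dG/dH=4HA$. The curvature coupling contributes $-a^3w(G+\dot Z)$ to the reduced Lagrangian. Integrating by parts and restoring a lapse $\mathcal N$ gives
\begin{equation}
L_c=\mathcal Na^3\Big[w(3HZ-G)+\frac{\dot w}{\mathcal N}Z\Big],\qquad H=\frac{\dot a}{\mathcal Na}.
\end{equation}
Varying $\mathcal N$ and $a$, and then setting $\mathcal N=1$, we find the effective density and pressure
\begin{equation}
\rho_c=AH\dot w+BH^2w,\qquad\rho_c+P_c=-Aw\dot H+\frac13\frac{d}{dt}\big[A(Hw-\dot w)\big].
\end{equation}
For $w=\vp^2/2$, this density agrees with \cite{ERZ}. The equation $3\Mp^2H^2=\rho+E^2/2+\rho_c$ is \eqref{Fried}. Using $\dot A=-2\epsilon H\chi A_\chi$, the equation $-2\Mp^2\dot H=\rho+P+\dot\vp^2+\rho_c+P_c$ becomes
\begin{equation}
2\epsilon=2\epsilon_m\Omega+\delta^2v^2+\frac{\delta^2}{3}\Big[2\epsilon(A-\chi A_\chi)F+2\epsilon\chi A_\chi F_yv+A\big(F_yv-F_{yy}v^2-F_y(v'-\epsilon v)\big)\Big].
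\end{equation}
Eliminating $v'-\epsilon v$ with \eqref{KG} gives \eqref{Ray} and \eqref{Delta}.

Direct differentiation gives $\dot\rho_c+3H(\rho_c+P_c)=\dot wDH^2$. The scalar equation gives $E\dot E+3H\dot\vp^2=-\dot wDH^2$. The total energy is therefore conserved, and the constraint is preserved by the evolution.

\section{Ghost and Gradient Conditions}\label{appPert}

For $\lambda=0$, the curvature terms of \eqref{action} are $\frac12\Phi R+\xi\cG$, with $\Phi=\Mp^2(1-2\beta\delta^2F)$ and $\xi=\gamma\mu^2F/M^2$. This is a Horndeski theory, whose cosmological perturbations are known \cite{HN,DFT}; see also \cite[Sec.~II]{Tsu} for constant $\Phi$. Up to positive factors, the tensor and scalar kinetic coefficients are
\begin{equation}
q_t=\Phi+8H\dot\xi,\qquad q_s=1+\tfrac32q_tb^2,\qquad\text{where}\qquad b=\frac{\Phi_{,\vp}+8H^2\xi_{,\vp}}{q_t}=-\frac{\mu AF_y}{3q_t}.
\end{equation}
The squared propagation speeds are
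\begin{equation}
c_t^2=\frac{\Phi+8\ddot\xi}{q_t},\qquad c_s^2=1+\frac{16\dot H\xi_{,\vp}\,b-4(\ddot\xi-H\dot\xi)\,b^2}{q_s}.
\end{equation}
Minimally coupled matter keeps its own stability conditions. Using \eqref{KG},
\begin{equation}
X_1\equiv\frac{8H\dot\xi}{\Mp^2}=8\gamma\chi\delta^2F_yv,\qquad X_2\equiv\frac{8\ddot\xi}{\Mp^2}=8\gamma\chi\delta^2\big(F_{yy}v^2-3F_yv-\nu^2yF_y-DF_y^2\big).
\end{equation}

While $h\ge h_1$, Step 1 gives $24|\gamma|\chi\max(|F_y|,|F_{yy}|)\le\eta$, and hence $|X_{1,2}|\le2\eta\delta^2$. Afterwards we use property (ii), the inequality $|v|\le(1+v^2)/2$, and $m^2/M^2\le\sigma/10$. They give
\begin{equation}
|X_{1,2}|\le\frac{20E^2}{M^2\Mp^2}+608\,\chi\delta^2\le0.03\,\theta^2 .
\end{equation}
In both regimes we also have $|\Phi/\Mp^2-1|\le2\delta^2$, $|b|\le2.1\,\delta/\Mp$ and $|16\dot H\xi_{,\vp}|=16\mu|\epsilon\gamma\chi F_y|\le0.2\,\mu$. Since $\delta^2\le\theta^2/100$, each of $q_t/\Mp^2$, $q_s$, $c_t^2$ and $c_s^2$ differs from $1$ by less than $\theta^2$. This proves (iv).

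\end{appendices}

\end{document}
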